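# Splitting and vanishing of the string coproduct of a Lie group from one linearity lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stegemeyer proved that the Goresky–Hingston coproduct of a compact connected Lie group splits as the diagonal tensored with the based coproduct. He also proved that it vanishes if the group is even-dimensional, or simply connected of rank at least two. We derive both theorems from one observation: the figure-eights in a Lie group form a group, and the intersection map that defines the coproduct is linear over its Pontryagin ring. The splitting is linearity over the constant loops. The vanishing comes from cancelling one non-zero-divisor, and holds for every compact connected Lie group of rank at least two, with arbitrary coefficients. No Bott–Samelson cycles or intersection multiplicities are needed.

## 1. Introduction

Let $G$ be a compact connected Lie group of dimension $n\ge 1$, and let $R$ be a commutative coefficient ring. Let $\Lambda$ be the space of free $H^1$-loops in $G$, and $\Omega$ the subspace of loops based at the identity $e$. Identify $G$ with the constant loops, and write $(X,Y)^2=(X\times X,\,X\times Y\cup Y\times X)$. The free and based string coproducts [Su, GH, HW] are maps

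$$\vee:H_i(\Lambda,G)\to H_{i+1-n}\big((\Lambda,G)^2\big),\qquad \vee_\Omega:H_i(\Omega,e)\to H_{i+1-n}\big((\Omega,e)^2\big).$$

We recall their definition in §2, with the sign conventions of [St]. Let $d:G\to G^2$ be the diagonal, and consider the homeomorphisms

$$\Phi:G\times\Omega\to\Lambda,\quad \Phi(g,\gamma)=g\gamma,$$

$$\tilde\Phi:G^2\times\Omega^2\to\Lambda^2,\quad \tilde\Phi(g_1,g_2,\gamma_1,\gamma_2)=(g_1\gamma_1,g_2\gamma_2).$$

**Theorem 1 (splitting).** *For $x\in H_k(G;R)$ and $y\in H_j(\Omega,e;R)$,*

$$\vee\,\Phi_*(x\times y)=(-1)^{n(k+j)}\,\tilde\Phi_*\big(d_*x\times\vee_\Omega y\big).$$

Since $H_*(\Omega)$ is free (fact (F1) below), both cross products here are Künneth isomorphisms. So the theorem says that $\vee=(-1)^{ni}d_*\otimes\vee_\Omega$ on all of $H_i(\Lambda,G;R)$.

**Theorem 2 (vanishing).** *If $G$ has rank at least $2$, then $\vee_\Omega=0$ and $\vee=0$, for every $R$.*

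Dimension and rank have the same parity, so Theorem 2 includes the even-dimensional groups.

### Previous results

Theorem 1 is the main result of Stegemeyer [St, Theorem 3.1]. It is an analogue of Hepworth's splitting of the Chas–Sullivan product [He]. Stegemeyer proves it by comparing the two coproducts stage by stage in a ladder of relative homology groups.

He also proves Theorem 2 in two cases [St, §§4–5]. For even-dimensional $G$ he uses parity. For simply connected $G$ and $R=\mathbb Z$ he builds explicit cycles from singular planes of the root system, and then applies two substantial theorems: these cycles generate $H_*(\Omega)$ (Bott–Samelson [BS]), and classes of basepoint intersection multiplicity one have zero coproduct (Hingston–Wahl [HW, Theorem 3.10]). Kupper and Stegemeyer [KS] use the same method for the based coproduct of compact simply connected symmetric spaces of higher rank, with $\mathbb Z/2$ coefficients.

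Clivio [Cl] shows that the based coproduct of a manifold of dimension greater than one vanishes if $\pi_1$ is infinite, and is determined by the universal cover if $\pi_1$ is finite. Thus Theorem 2 can also be assembled from [St] and [Cl], but that route still rests on the Bott–Samelson argument.

### What is new

The contribution is the proof. Both theorems follow from the Lemma in §2.

For Theorem 1, we share with [St] the trivialization of the Thom class by left translation and the formula for the cap product of a cross product. The ladder of relative groups and the equivariance check for the geodesic retraction disappear.

For Theorem 2, the explicit cycles, the Bott–Samelson theorem and the Hingston–Wahl theorem are all replaced by the identity

$$(a\times1-1\times a)\,D(y)=(y\times1-1\times y)\,D(a),$$

where $D$ is a lift of $\vee_\Omega$ to absolute homology. If $a$ has small degree, the right side is zero, and we cancel the first factor on the left.

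### Facts used

Besides elementary algebraic topology and Lie theory, we use three classical facts.

* **(F1)** $H_*(\Omega;\mathbb Z)$ is free and concentrated in even degrees, and each component of $\Omega$ has homology of finite type [Bo].
* **(F2)** A connected commutative Hopf algebra of finite type over $\mathbb Q$, concentrated in even degrees, is a polynomial algebra [Ha, Theorem 3C.4].
* **(F3)** If $G$ is not abelian, then $\pi_3(G)\ne0$. In fact each simple factor contributes a copy of $\mathbb Z$ [Bo].

Fact (F1) is usually stated for simply connected $G$. It holds in general because every component of $\Omega$ is equivalent to the loop space of the universal cover, which is a compact simply connected group times a vector space. It is already needed to state the splitting theorem in [St]. Facts (F2) and (F3) are used only for Theorem 2.

## 2. The linearity lemma

### The definition of the coproduct

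As in [St], give $G$ an orientation and a left-invariant metric. Fix $0<\varepsilon_0<\varepsilon$ below the injectivity radius, and let $B$ be the open $\varepsilon$-ball about $e$.

All paths are of class $H^1$ and are parametrized by $I=[0,1]$; restrictions to subintervals are rescaled linearly. Write $\overline{gh}$ for the short geodesic from $g$ to $h$. Write $*$ for the optimal concatenation of [HW, §1.2]. We only need that $*$ is continuous and that constant paths are strict units for it.

Let $U=\{(\gamma,s)\in\Lambda\times I:\operatorname{dist}(\gamma(0),\gamma(s))<\varepsilon\}$, and define $c:U\to\Lambda^2$ by

$$c(\gamma,s)=\Big(\gamma|_{[0,s]}*\overline{\gamma(s)\gamma(0)},\ \ \overline{\gamma(0)\gamma(s)}*\gamma|_{[s,1]}\Big).$$

This is the map $\mathrm{cut}\circ R_{GH}$ of [HW, St]. Take the Thom class of the $\varepsilon$-neighbourhood of the diagonal in $G^2$, relative to the pairs at distance $\ge\varepsilon_0$. Let $\tau_\Lambda$ be its pullback under $(\gamma,s)\mapsto(\gamma(0),\gamma(s))$. Then

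$$\vee y=c_*\big(\tau_\Lambda\cap(y\times[I])\big).$$

The cap product has the following meaning [HW, Appendix A]. Subdivide a relative cycle for $y\times[I]$ and write it as $w+w'$, where $w$ lies in $U$ and $w'$ lies in the region $\operatorname{dist}(\gamma(0),\gamma(s))\ge\varepsilon_0$. Then cap $w$ with a relative cocycle representing $\tau_\Lambda$.

The based coproduct $\vee_\Omega$ is defined by restricting everything to $\Omega$.

### The group of figure-eights

Let $E$ be the space of pairs of paths $(\alpha,\beta)$ in $G$ with $\alpha(1)=\beta(0)$ and $\beta(1)=\alpha(0)$. It is a topological group under pointwise multiplication. Put

$$p:E\to G,\quad p(\alpha,\beta)=\alpha(0)^{-1}\alpha(1),\qquad F=p^{-1}(e),\qquad V=p^{-1}(B).$$

Then $F\subset\Lambda^2$ is the subgroup of figure-eights, that is, pairs of loops with a common base point. The fibres of $p$ are the cosets $Fu$ with $u\in E$. Hence

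$$F\times B\to V,\qquad (f,b)\mapsto f\cdot(\overline{eb},\overline{be})$$

is a homeomorphism, and the inclusion $F\to V$ is a homotopy equivalence.

Choose a point $q$ with $0<\operatorname{dist}(e,q)<\varepsilon_0$. Let $\tau\in H^n(B,B\setminus q)$ be the orientation class. The fibre $Q=p^{-1}(q)$ is disjoint from $F$, so we can define

$$\varphi:\ H_m(E,F)\to H_m(E,E\setminus Q)\cong H_m(V,V\setminus Q)\xrightarrow{\ p^*\tau\,\cap\ }H_{m-n}(V)\cong H_{m-n}(F).$$

The first isomorphism is excision, and the second is inverse to the map induced by $F\subset V$.

The continuous map

$$\kappa:\Lambda\times I\to E,\qquad \kappa(\gamma,s)=\big(\gamma|_{[0,s]},\gamma|_{[s,1]}\big)$$

sends $\Lambda\times\partial I\cup G\times I$ into $F$. It therefore defines

$$\delta:H_m(\Lambda,G)\to H_{m+1}(E,F),\qquad \delta y=\kappa_*(y\times[I]).$$

Imposing $\alpha(0)=e$ gives subgroups $E_\Omega\subset E$ and $F_\Omega=\Omega\times\Omega\subset F$. The same formulas define maps $\varphi_\Omega$ and $\delta_\Omega$. By naturality, they correspond to $\varphi$ and $\delta$ under the inclusions.

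Left multiplication makes $H_*(E,F)$ a module over the Pontryagin ring $H_*(F)$.

**Lemma.**

*(a) The class $\vee y$ is the image of $\varphi(\delta y)$ under $H_*(F)\to H_*\big((\Lambda,G)^2\big)$.*

*(b) For $x\in H_k(F)$ and $\xi\in H_*(E,F)$, we have $\varphi(x\cdot\xi)=(-1)^{nk}\,x\cdot\varphi(\xi)$.*

*Both statements also hold in the based setting.*

*Proof.* (a) Represent $\tau$ by a cocycle, also called $\tau$, that vanishes on simplices missing $q$. In particular, it vanishes on simplices at distance $\ge\varepsilon_0$ from $e$. The map $(g,h)\mapsto g^{-1}h$ takes each fibre $\{g\}\times gB$ of the neighbourhood of the diagonal onto $B$ by an orientation-preserving isometry. So it pulls $\tau$ back to a Thom cocycle, and $(p\kappa)^*\tau$ represents $\tau_\Lambda$.

On $U=\kappa^{-1}(V)$ we have $c=r\circ\kappa$, where

$$r:V\to F,\qquad r(\alpha,\beta)=\big(\alpha*\overline{\alpha(1)\alpha(0)},\ \overline{\alpha(0)\alpha(1)}*\beta\big).$$

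With $w+w'$ as in the definition, $\vee y$ is therefore represented by the chain

$$c_\#\big((p\kappa)^*\tau\cap w\big)=r_\#\big(p^*\tau\cap\kappa_\#w\big).$$

Since $\kappa_\#w'$ misses $Q$, the chain $\kappa_\#w$ represents the image of $\delta y$ in $H_*(V,V\setminus Q)$. Since $r$ is a retraction, $r_*$ is the last isomorphism in the definition of $\varphi$. So the displayed chain represents $\varphi(\delta y)$.

(b) The action $\mu:F\times E\to E$ preserves the fibres of $p$. Apart from the cap product, each map in the definition of $\varphi$ is induced by an $F$-equivariant inclusion or is inverse to such a map. These maps are $H_*(F)$-linear.

For the cap product, we have $\mu^*p^*\tau=1\times p^*\tau$. Naturality and the cap–cross formula [Br, §VI.5] give, for $\zeta\in H_*(V,V\setminus Q)$,

$$p^*\tau\cap\mu_*(x\times\zeta)=\mu_*\big((1\times p^*\tau)\cap(x\times\zeta)\big)=(-1)^{nk}\mu_*\big(x\times(p^*\tau\cap\zeta)\big).$$

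Both arguments apply verbatim to $E_\Omega$ and $F_\Omega$. ∎

## 3. Proof of Theorem 1

Regard $G$ as the subgroup of constant figure-eights in $F$. Since $\kappa(g\gamma,s)=g\cdot\kappa(\gamma,s)$, we have $\delta\,\Phi_*(x\times y)=x\cdot\delta_\Omega y$, where inclusions are suppressed. Part (b) of the Lemma gives

$$\varphi\,\delta\,\Phi_*(x\times y)=(-1)^{nk}\,x\cdot\varphi_\Omega\delta_\Omega y .$$

The multiplication map $G\times F_\Omega\to F\subset\Lambda^2$ is $\tilde\Phi\circ(d\times\mathrm{id})$. So part (a) turns this equation into

$$\vee\,\Phi_*(x\times y)=(-1)^{nk}\,\tilde\Phi_*(d_*x\times\vee_\Omega y).$$

By (F1), either $j$ is even or $y=0$. Hence $(-1)^{nk}$ may be replaced by $(-1)^{n(k+j)}$. ∎

## 4. Proof of Theorem 2

By Theorem 1 it suffices to show that $\vee_\Omega=0$. By (F1), $H_*(\Omega,e;R)$ is spanned over $R$ by the images of classes in $H_*(\Omega;\mathbb Z)$. The coproduct is $R$-linear and commutes with change of coefficients, so we may take $R=\mathbb Z$.

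Let $A=H_*(F_\Omega)=H_*(\Omega\times\Omega)$. By (F1) and the Künneth theorem, this ring is torsion-free and concentrated in even degrees. It is commutative, because the loop space of a topological group is homotopy commutative. For $y\in H_j(\Omega)$, apply $\delta_\Omega$ to its image in $H_j(\Omega,e)$ and put

$$D(y)=\varphi_\Omega\delta_\Omega y\in A_{j+1-n},\qquad \hat y=y\times1-1\times y\in A_j .$$

By part (a) of the Lemma, it suffices to show that $D=0$.

**Step 1.** *For all homogeneous $a,y\in H_*(\Omega)$,*

$$\hat a\,D(y)=\hat y\,D(a).\tag{1}$$

The maps $\kappa_s=\kappa(\,\cdot\,,s):\Omega\to E_\Omega$ are all homotopic. The map $\kappa_{1/2}$ is a homeomorphism, while $\kappa_0(\gamma)=(e,\gamma)$ and $\kappa_1(\gamma)=(\gamma,e)$ lie in $F_\Omega$. So $H_*(F_\Omega)\to H_*(E_\Omega)$ is onto, and the boundary map

$$\partial:H_{*+1}(E_\Omega,F_\Omega)\to A$$

is injective. It is $A$-linear, and $\partial\delta_\Omega y=\kappa_{1*}y-\kappa_{0*}y=\hat y$. No signs arise, since $A$ and $H_*(\Omega)$ lie in even degrees.

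The classes $\hat a\cdot\delta_\Omega y$ and $\hat y\cdot\delta_\Omega a$ thus have the same boundary $\hat a\hat y=\hat y\hat a$, so they are equal. Applying $\varphi_\Omega$ and part (b) of the Lemma gives (1).

**Step 2.** *There is a class $a\in H_*(\Omega)$ of degree less than $n-1$ such that $\hat a$ is not a zero-divisor in $A$.*

Suppose $G$ is a torus. Then $n\ge2$, and $A$ is the group ring of $\mathbb Z^{2n}$, which is a domain. Take $a\in H_0(\Omega)$ to be the class of a non-contractible loop, so that $\hat a\neq 0$.

Otherwise $n\ge\operatorname{rank}G+2\ge4$. The identity component $\Omega_0$ of $\Omega$ is a topological group, so $\pi_1(\Omega_0)=H_1(\Omega_0)=0$ by (F1). The Hurewicz theorem and (F3) give

$$H_2(\Omega_0)\cong\pi_2(\Omega_0)\cong\pi_3(G)\ne0.$$

Take any nonzero $a\in H_2(\Omega_0)$. Then $\hat a$ is a nonzero element of the subring $A'=H_*(\Omega_0\times\Omega_0)$. This subring is a domain, because it embeds in the connected Hopf algebra $A'\otimes\mathbb Q$, which is polynomial by (F2). Moreover $A$ is a free $A'$-module, with a basis given by one point in each component of $\Omega\times\Omega$. So $\hat a$ is not a zero-divisor in $A$.

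**Step 3.** For this $a$, the class $D(a)$ has negative degree and is therefore zero. By (1), $\hat a\,D(y)=0$ for every $y$. Hence $D(y)=0$. ∎

## 5. Remarks

**Rank one.** The rank hypothesis was used only to ensure that $a$ has degree less than $n-1$. For the rank-one groups $S^1$, $SU(2)$ and $SO(3)$, Step 2 produces $a$ of degree exactly $n-1$. Cancelling $\hat a$ in (1) then gives

$$D(a^m)=D(a)\sum_{i+j=m-1}a^i\times a^j .$$

This is the shape of the known formulas for these three groups, whose integral coproducts are nonzero [HW, Proposition 3.17], [Cl]. So the rank hypothesis in Theorem 2 is sharp.

**Sources of ideas.** Factoring the coproduct through $\kappa$ corresponds to the reparametrization in the original definition [GH]. Moving the intersection point off the base point to obtain an absolute lift is a known device [NRW, Cl]. For $a$ of degree zero and $n>1$, identity (1) corresponds to Clivio's $\pi_1$-invariance [Cl]. In general, (1) is what Sullivan's derivation relation between product and coproduct [Su, CO] suggests for a commutative Pontryagin ring. The proof above does not use that relation.
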